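\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Counting Periodic Caustics]{Counting Periodic Caustics of Billiards on the Hyperboloid of One Sheet in Any Dimension}
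\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study billiards in compact domains cut by a quadratic cone from the $d$-dimensional hyperboloid of one sheet in the Minkowski space. We prove a Cayley-type criterion which also identifies the symmetry up to which a trajectory closes. For a generic table, we then find the exact number of complex solutions of this criterion, for every dimension, period and symmetry. The same numbers hold for Euclidean ellipsoids. Finally, we give sharp bounds for the number of solutions realized by real trajectories in collared and transverse tables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A billiard particle follows geodesics inside a domain and is reflected at its boundary. If the boundary is a quadric in a $d$-dimensional space of constant curvature, all segments of a trajectory touch the same $d-1$ confocal quadrics, called caustics. Theorems of Poncelet type say that periodicity depends only on the caustics, and conditions of Cayley type express it by algebraic equations. Such conditions are known in Euclidean, Lobachevsky and pseudo-Euclidean spaces \cite{DR1,DJR,DR2}. Their relation to Pell's equation and extremal polynomials is developed in \cite{RR,DR3}.

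Our starting point is the paper of Gasiorek and Radnovi\'c \cite{GR}. Adapting the method of \cite{MV,V}, they proved a Poncelet theorem and Cayley-type conditions for the two kinds of compact tables, collared and transverse, on the two-dimensional hyperboloid of one sheet. They worked out the conditions for periods $3$ to $6$. Closure up to symmetry and the associated Pell equations were treated in \cite{DGR}, again for $d=2$. In arbitrary dimension, a $2\times2$ Lax representation and a Chasles theorem for billiards within quadrics in projective space are given in \cite{JJ}.

A Cayley-type condition tests a given set of caustics, but it does not say how many sets pass the test. In the Euclidean plane it is one equation in one unknown, and its complex roots were counted by Fierobe \cite{F1,F2}. For $d\ge3$ it is a rank condition on a rectangular matrix. Small periods are analysed in \cite{RR,DR3}, but to our knowledge the number of solutions for a general period has not been found in any of these geometries. We prove that a generic table has exactly
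\[
\sum_{j=0}^{d-1}2^j\binom{n+j-1}{d+j-1}
\]
complex sets of caustics whose trajectories close, up to a symmetry, after $n$ reflections. We also find the number belonging to each symmetry. This is Theorem \ref{Count}, the main result of the paper.

Section \ref{Tables} introduces the tables and writes the billiard as a three-term recurrence. Section \ref{Lax} derives its caustics and shows that every nondegenerate set of caustics belongs to a complex trajectory. In Section \ref{Cayley} we extend the theorems of \cite{GR} to all dimensions, with one argument for space-, time- and light-like trajectories. Section \ref{Counting} contains the count. Section \ref{Real} gives sharp bounds for real trajectories, and examples.

\section{Confocal Cones and Billiards on $\Hyp$}\label{Tables}

Let $d\ge2$. We write coordinates as superscripts and equip $\R^{d+1}$ with the form
\[
\ip xy=\sum_{i=0}^dJ_ix^iy^i,\qquad -J_0=J_1=\dots=J_d=1 .
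\]
The hyperboloid of one sheet is $\Hyp:\ip xx=1$. Its geodesics lie in planes through the origin. Let $A=\diag(a_0,\dots,a_d)$ be invertible, put $C=A^{-1}=\diag(c_0,\dots,c_d)$, and assume
\begin{equation}\label{order}
c_0>c_1>\dots>c_d,\qquad c_1>0 .
\end{equation}
Set $e_i=J_ic_i$ and $q(x,y)=\ip{Cx}y=\sum e_ix^iy^i$.

\begin{defn}
The \emph{table} is the set $\{x\in\Hyp: q(x,x)\ge0\}$. It is \emph{collared} if $c_d>0$ and \emph{transverse} if $c_2<0$. A \emph{symmetry} is a matrix $\sigma=\diag(\sigma_0,\dots,\sigma_d)$ with $\sigma_i=\pm1$.
\end{defn}

For $c_1<b<c_0$ the form $b\ip xx-q(x,x)$ is positive definite. Hence the table is compact, and all nonzero vectors with $q(x,x)\ge0$ are space-like. For $d=2$ we recover the two tables of \cite{GR}, up to the order of coordinates. In general there are $d$ kinds of tables, according to the number of positive $c_i$.

\begin{remark}
Condition \eqref{order} covers every cone $\ip{Cx}x=0$ with space-like generatrices, where $C$ is self-adjoint and invertible with simple spectrum. Indeed, by Finsler's lemma \cite{Fin}, if $\ip xx>0$ at all nonzero points of the cone, then $\ip xx-t\ip{Cx}x$ is positive definite for some real $t$. Replace $C$ by $tC$ and diagonalize the two forms simultaneously.
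\end{remark}

We describe the confocal family by the forms
\[
q_s(x,y)=\sum_{i=0}^d\frac{e_ix^iy^i}{s-c_i}.
\]
For $s=1/\lambda$ we have $q_s(x,x)=\lambda\ip{(A-\lambda I)^{-1}x}x$, while $q_0(x,x)=-\ip xx$.

The normal to the boundary at $x$ is $Cx$. We consider trajectories which meet the boundary transversally and avoid the points where this normal is light-like. Let $X_k$, $k\in\mathbf Z$, be the impact points. The arc from $X_k$ to $X_{k+1}$ is the central projection of the chord joining them, and $q(X_k,X_{k+1})>0$. So there are positive multiples $x_k$ of $X_k$ with
\begin{equation}\label{norm}
q(x_k,x_k)=0,\qquad q(x_k,x_{k+1})=1 .
\end{equation}
Modulo $x_k$, the incoming and outgoing velocities at $X_k$ are positive multiples of $-x_{k-1}$ and $x_{k+1}$. The reflection takes $-x_{k-1}$ to $-x_{k-1}+2Cx_k/\ip{Cx_k}{Cx_k}$, whose $q$-product with $x_k$ is $1$. The billiard law is therefore equivalent to
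\begin{equation}\label{rec}
x_{k+1}+x_{k-1}=(\alpha_kC+\beta_k)x_k,\qquad
\alpha_k=\frac2{\ip{Cx_k}{Cx_k}},
\end{equation}
where $\beta_k$ is uniquely determined by $q(x_{k+1},x_{k+1})=0$.

\begin{defn}
A \emph{complex trajectory} is a sequence $(x_k)_{k\in\mathbf Z}$ in $\CC^{d+1}$ satisfying $\ip{Cx_k}{Cx_k}\ne0$, \eqref{norm} and \eqref{rec}. It is \emph{$(n,\sigma)$-closed} if $x_{k+n}$ is proportional to $\sigma x_k$ for all $k$.
\end{defn}

Here $\sigma$ and $-\sigma$ play the same role, and $n\ge1$ need not be minimal. The case $\sigma=\pm I$ is periodicity in the projective model.

\section{Matrix Polynomials and Caustics}\label{Lax}

The recurrence \eqref{rec} has the form of the discrete Neumann system of \cite{MV}. We need a $2\times2$ Lax representation for it; compare \cite{JJ}. Put $D(s)=\prod_{i=0}^d(s-c_i)$ and
\[
U_k=D\,q_s(x_k,x_k),\qquad V_k=D\,q_s(x_k,x_{k+1}),
\]
\[
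L_k(s)=\begin{pmatrix}V_k&-U_{k+1}\\U_k&-V_k\end{pmatrix},\qquad
S_k(s)=\begin{pmatrix}\alpha_ks+\beta_k&-1\\1&0\end{pmatrix},\qquad
w_k^i=\begin{pmatrix}x^i_{k+1}\\x^i_k\end{pmatrix}.
\]
By \eqref{norm}, $V_k$ is a monic polynomial of degree $d$, and $U_k=\ip{Cx_k}{Cx_k}s^{d-1}+\cdots$. Equation \eqref{rec} says that $w_k^i=S_k(c_i)w^i_{k-1}$.

\begin{prop}\label{LaxProp}
We have $L_k=S_kL_{k-1}S_k^{-1}$ and $L_k(c_i)w_k^i=0$. The polynomial $R=V_k^2-U_kU_{k+1}$ does not depend on $k$, and $R=DN$ with $N$ monic of degree $d-1$.
\end{prop}

\begin{proof}
Let $G_k=\sum_ie_iw_k^i(w_k^i)^T/(s-c_i)$ be the Gram matrix of $q_s$ on $x_{k+1},x_k$. Then $L_k=DG_k\Omega$, where $\Omega=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The matrices $G_k$ and $S_kG_{k-1}S_k^T$ have at most simple poles at the $c_i$, with equal residues. Both vanish at infinity, as follows from
\[
G_{k-1}=\begin{pmatrix}2\alpha_k^{-1}s^{-2}+O(s^{-3})&s^{-1}+O(s^{-2})\\ s^{-1}+O(s^{-2})&O(s^{-2})\end{pmatrix}.
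\]
So they are equal, and $S_k^T\Omega=\Omega S_k^{-1}$ gives the first relation. The matrix $L_k(c_i)=D'(c_i)e_iw_k^i(w_k^i)^T\Omega$ annihilates $w_k^i$ and has rank at most one. Hence $D$ divides $R=-\det L_k$.
\end{proof}

We call $N=\prod_{j=1}^{d-1}(s-s_j)$ the \emph{caustic polynomial}. If $D(s_j)\ne0$, then $q_{s_j}$ is degenerate on the plane of each segment. Thus all these planes touch the confocal cone with parameter $\nu_j=1/s_j$, which may be complex. Light-like trajectories are those with $N(0)=0$.

\begin{defn}
A monic polynomial $N$ of degree $d-1$ is \emph{nondegenerate} if $DN$ has only simple roots. A trajectory is \emph{regular} if $L_0(s)\ne0$ for all $s\in\CC$, that is, if it lies neither in a coordinate hyperplane nor on a confocal cone.
\end{defn}

A zero of $L_0$ is a multiple root of $R$, so trajectories with nondegenerate $N$ are regular. The next proof uses the Jacobi--Mumford description of divisors on a hyperelliptic curve \cite{Mu}.

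\begin{prop}\label{Exist}
Let $N$ be nondegenerate and $R=DN$.
\begin{enumerate}[(i)]
\item $N$ is the caustic polynomial of a complex trajectory.
\item Suppose $N$ is real and there is a real polynomial $U$ of degree $d-1$, with distinct real roots $\mu_j$, such that all $R(\mu_j)$ and all $e_iU(c_i)/D'(c_i)$ are positive. Then $N$ is the caustic polynomial of a real trajectory in the table.
\end{enumerate}
\end{prop}

\begin{proof}
The curve $\Gamma:y^2=R(s)$ has genus $d-1$. Let $\iota$ be its involution $y\mapsto-y$, and let $\infty_\pm$ be the points where $y\sim\pm s^d$. Choose a divisor $\Delta_0=\sum_{j=1}^{d-1}(\mu_j,y_j)$ with distinct $\mu_j$ and nonzero $y_j$, such that
\begin{itemize}
\item[$(*)$] for no $k\in\mathbf Z$ is $\Delta_0+k(\infty_+-\infty_-)$ equivalent to an effective divisor containing $\infty_+$ or $\infty_-$.
\end{itemize}
This excludes countably many hypersurfaces of the Jacobian. The Abel map is locally biholomorphic in the $\mu_j$, so almost every choice works. In case (ii) almost every real choice near the given one works.

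Let $U_0$ have degree $d-1$ and roots $\mu_j$; in case (ii) take it close to $U$. Let $V_0$ be the polynomial with $V_0=y+O(s^{d-2})$ at $\infty_+$ and $V_0(\mu_j)=y_j$. Then $U_1=(V_0^2-R)/U_0$ is a polynomial of degree at most $d-1$. The residue of $D^{-1}\left(\begin{smallmatrix}U_1&V_0\\V_0&U_0\end{smallmatrix}\right)$ at $c_i$ is symmetric of rank one, so it can be written as $e_iw_0^i(w_0^i)^T$. This defines $x_0$ and $x_1$, which are real in case (ii). Expansion at infinity gives \eqref{norm}.

It remains to show that \eqref{rec} can be iterated, i.e.\ that $\deg U_k=d-1$ at every step. Suppose $x_k,x_{k+1}$ are defined, $\deg U_k=d-1$, and the divisor $\Delta_k$ given by $U_k=0$, $y=V_k$ is equivalent to $\Delta_0+k(\infty_+-\infty_-)$. Write $\deg U_{k+1}=d-1-j$, and let $\Delta'$ be given by $U_{k+1}=0$, $y=-V_k$. Since $V_k^2-R=U_kU_{k+1}$, the function $(y-V_k)/U_{k+1}$ has divisor
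\[
\Delta_k+\infty_+-\infty_--(\Delta'+j\infty_-).
\]
By $(*)$, $j=0$, so $x_{k+2}$ is defined. The Lax relation gives $V_{k+1}\equiv-V_k$ modulo $U_{k+1}$. Thus $\Delta_{k+1}=\Delta'$ and the induction continues. The same argument applies to the reversed sequence $x_0,x_{-1},\dots$, whose initial divisor $\iota\Delta_0$ also satisfies $(*)$.
\end{proof}

\section{Pell's Equation, Cayley's Condition, and Closed Orbits}\label{Cayley}

Let $N$ be any monic polynomial of degree $d-1$. Then $R=DN$ is not a square, since it has degree $2d$ and at least $d+1$ distinct roots. Near infinity write $y=\sqrt R=\sum_{k\ge0}B_ks^{d-k}$, so that
\[
\sqrt{\prod_{i=0}^d\Big(1-\frac X{a_i}\Big)\prod_{j=1}^{d-1}\Big(1-\frac X{\nu_j}\Big)}=B_0+B_1X+B_2X^2+\cdots,\qquad B_0=1 .
\]
We consider Pell's equation in polynomials:
\begin{equation}\label{Pell}
P^2-DNQ^2=1,\qquad \deg P=n .
\end{equation}
We choose the sign of $Q$ so that $P$ and $Q$ have the same leading coefficient $p$. Then $P+yQ\sim2ps^n$ and $P-yQ=O(s^{-n})$.

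\begin{lemma}\label{Unique}
For given $N$ and $n$, the polynomial $P$ in \eqref{Pell} is unique up to sign. If $D$ and $N$ are real, so are $P$ and $Q$.
\end{lemma}

\begin{proof}
For two solutions, write $(P+yQ)(\tilde P-y\tilde Q)=P_1+yQ_1$. This function and its inverse $P_1-yQ_1$ are bounded at infinity. So $Q_1=0$ and $P_1=\pm1$, whence $P=\pm\tilde P$. In the real case $\overline P=\pm P$, and $P(c_0)=\pm1$ forces $\overline P=P$. Then $Q^2$ and the leading coefficient of $Q$ are real, so $Q$ is real.
\end{proof}

The equivalence of (ii) and (iii) below is the known reformulation from \cite{RR,DR3}. To relate (i) and (ii) we use the monodromy matrix, as in the theory of periodic difference operators \cite{MM}. No elliptic coordinates are needed, so the caustics may be complex, multiple or infinite.

\begin{theorem}\label{CayleyThm}
For a regular trajectory with caustic polynomial $N$, the following are equivalent:
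\begin{enumerate}[(i)]
\item the trajectory is $(n,\sigma)$-closed for some symmetry $\sigma$;
\item equation \eqref{Pell} has a solution;
\item $n\ge d$ and
\begin{equation}\label{Rank}
\rank\begin{pmatrix}
B_{d+1}&B_{d+2}&\cdots&B_{n+1}\\
B_{d+2}&B_{d+3}&\cdots&B_{n+2}\\
\vdots&\vdots&&\vdots\\
B_{d+n-1}&B_{d+n}&\cdots&B_{2n-1}
\end{pmatrix}\le n-d .
\end{equation}
\end{enumerate}
In that case the symmetries in (i) are exactly $\pm P(C)$. If the trajectory is real and $p>0$, then
\begin{equation}\label{Sign}
X_{k+n}=(-1)^\tau P(C)X_k,
\end{equation}
where $\tau$ is the number of points among $X_{k+1},\dots,X_{k+n}$ with time-like normal.
\end{theorem}

\begin{proof}
Let $\Pi=S_n\cdots S_1$. Its upper left entry has leading term $\alpha_1\cdots\alpha_ns^n$, and its other entries have lower degree.

Assume (i). By \eqref{norm}, $x_n=t\sigma x_0$ and $x_{n+1}=t^{-1}\sigma x_1$ for some $t\neq0$. With $Z=\diag(t^{-1},t)$ this gives $w_n^i=\sigma_iZw_0^i$ and $L_n=ZL_0Z^{-1}$. So $M=Z^{-1}\Pi$ commutes with the nonscalar matrix $L_0$, and $M=PI+QL_0$ with rational $P$ and $Q$. Here $P=\frac12\tr M$ is a polynomial of degree $n$. Since $QL_0$ is polynomial and $L_0$ has no zeros, $Q$ is a polynomial too. Now $\det M=1$ is \eqref{Pell}. Moreover,
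\[
\sigma_iw_0^i=M(c_i)w_0^i=P(c_i)w_0^i
\]
and $w_0^i\ne0$, so $\sigma=P(C)$.

Assume (ii), and put $M=PI+QL_0$. Then $\det M=1$, so $Z=\Pi M^{-1}$ is a polynomial matrix. Near infinity $L_k=\Psi_k\diag(y,-y)\Psi_k^{-1}$, where
\[
\Psi_k=\begin{pmatrix}1&U_{k+1}/(y+V_k)\\U_k/(y+V_k)&1\end{pmatrix}=I+O(s^{-1}).
\]
The matrix $\Psi_n^{-1}\Pi\Psi_0$ commutes with $\diag(y,-y)$, so it is diagonal. Its first entry is asymptotic to $\alpha_1\cdots\alpha_ns^n$, and its determinant tends to $1$. Also $\Psi_0^{-1}M\Psi_0=\diag(P+yQ,P-yQ)$. Therefore
\[
Z(s)\to\diag(t^{-1},t)\quad(s\to\infty),\qquad t=\frac{2p}{\alpha_1\cdots\alpha_n},
\]
and $Z$ is constant. Hence $w_n^i=ZM(c_i)w_0^i=P(c_i)Zw_0^i$, which gives $x_n=tP(C)x_0$. The same argument applies from any initial index, and $P(c_i)^2=1$. This proves (i). In the real case $t$ has sign $(-1)^\tau$, which proves \eqref{Sign}.

Condition (iii) says that $yQ-P=O(s^{-n})$ for some polynomials $P$ and $Q\ne0$ with $\deg Q\le n-d$. This follows from (ii). Conversely, it implies $\deg P\le n$ and $P^2-RQ^2=O(s^{\deg P-n})$. The left side is a nonzero polynomial, because $R$ is not a square. So it is constant and $\deg P=n$. Rescaling gives (ii).
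\end{proof}

\begin{cor}
Regular trajectories with the same caustics are $(n,\sigma)$-closed for the same pairs $(n,\sigma)$. In a collared or transverse table, regular real trajectories with the same caustics have the same periods on $\Hyp$.
\end{cor}

\begin{proof}
Only the sign in \eqref{Sign} needs attention. On the boundary of a collared table, $\ip{Cx}{Cx}=\sum_{i\ge1}c_i(c_i-c_0)(x^i)^2<0$, so $\tau=n$. In a transverse table the coordinate $x^1$ never vanishes, so $(-1)^\tau=P(c_1)$.
\end{proof}

\section{The Number of Periodic Caustics}\label{Counting}

We say that $N$ is \emph{$(n,\sigma)$-periodic} if \eqref{Pell} has a solution with $P(c_i)=\sigma_i$ for all $i$. Define integers $\kappa_d^\pm(n)$ by
\begin{align*}
\Phi_d^-(t)&=\sum_n\kappa_d^-(n)t^n=\frac{t^d}{(1-t^2)(1-t)^{2d-2}},\\
\Phi_d^+(t)&=\sum_n\kappa_d^+(n)t^n=\frac{t^d\,\big(1-(1-t)^d\big)}{(1-t^2)(1-t)^{2d-2}} .
\end{align*}

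\begin{theorem}\label{Count}
Let $n\ge d\ge2$, and let $c_0,\dots,c_d$ be distinct complex numbers.
\begin{enumerate}[(i)]
\item The number of $(n,\sigma)$-periodic polynomials $N$ is at most $\kappa_d^+(n)$ if $\sigma=\pm I$, and at most $\kappa_d^-(n)$ otherwise.
\item For $c=(c_0,\dots,c_d)$ outside a proper algebraic subset defined over $\QQ$, these bounds are equalities and all these $N$ are nondegenerate. Cayley's condition \eqref{Rank} then has exactly
\begin{equation}\label{Total}
\kappa_d^+(n)+(2^d-1)\kappa_d^-(n)=\sum_{j=0}^{d-1}2^j\binom{n+j-1}{d+j-1}
\end{equation}
solutions $\{\nu_1,\dots,\nu_{d-1}\}$.
\end{enumerate}
\end{theorem}

By Proposition \ref{Exist} and Theorem \ref{CayleyThm}, the numbers in (ii) count the sets of caustics of regular $(n,\sigma)$-closed complex trajectories in a generic table of any kind. If the $a_i$ are algebraically independent, (ii) holds for all $n$ at once.

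The proof is an induction on $d$ in which $c_d$ goes to infinity. We view $P$ as a covering with few critical values other than $\pm1$, as in \cite{BCZ}; see also \cite{BG} for the space of all solvable Pell equations.

\subsection{Generic parameters}
Here we allow $d\ge1$ and any algebraically closed field of characteristic zero. A tuple is \emph{independent} if it is algebraically independent over $\QQ$. Let $\Sol_n(c,\sigma)$ be the set of polynomials $P$ with $P(c_i)=\sigma_i$ which satisfy \eqref{Pell} for some $Q$ and some monic $N$ of degree $d-1$.

\begin{lemma}\label{Roots}
Let $\deg F=m\ge1$, and let $F^2-1$ have exactly $z$ distinct roots. Then $z\ge m+1$. If $l$ of the roots are independent, then $z\ge m+l-1$.
\end{lemma}

\begin{proof}
Let $m_\zeta$ be the multiplicity of the root $\zeta$. The polynomial $W=\prod(s-\zeta)^{m_\zeta-1}$ has degree $2m-z$ and is coprime to $F$. It divides $F'$, which gives the first claim.

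Let a derivation $\partial$ of the field act on coefficients. Then $W$ divides $\partial(F^2-1)=2F\,\partial F$, so it divides $\partial F$. The residue of $\partial(F^2-1)/(F^2-1)$ at $\zeta$ is $-m_\zeta\,\partial\zeta$. Hence $\partial F=0$ implies $\partial\zeta=0$ for every root. For independent roots $\zeta_1,\dots,\zeta_l$ there are derivations with $\partial_i\zeta_j=\delta_{ij}$. The polynomials $\partial_iF$ are then linearly independent multiples of $W$ of degree at most $m$. Thus $l\le m+1-(2m-z)$.
\end{proof}

\begin{cor}\label{Squarefree}
If $c$ is independent and \eqref{Pell} holds, then $DNQ$ has only simple roots.
\end{cor}

\begin{proof}
It has degree $n+d$, and at least $n+d$ distinct roots by Lemma \ref{Roots}.
\end{proof}

Consider the statement that $\Sol_n(c,\sigma)$ has a given finite number of elements and that $DNQ$ always has simple roots. By elimination of quantifiers, it is a constructible condition on $c$ over $\QQ$, the same for all our fields. If it holds for one independent tuple, it therefore holds outside a proper algebraic subset defined over $\QQ$. So we may count with any convenient independent tuple.

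For $d=1$, Lemma \ref{Unique} shows that $P=\pm T_n\circ\ell$, where $T_n$ is the Chebyshev polynomial and $\ell$ is the affine function taking $c_0,c_1$ to $1,-1$. Thus $\Sol_n(c,\sigma)$ has one element if $\sigma_0\sigma_1=(-1)^n$, and is empty otherwise. This agrees with $\Phi_1^\pm$.

\subsection{The degeneration}
Let $n\ge d\ge2$. Let $\KK$ be the algebraically closed field of convergent Puiseux series in $\ep$, with its non-archimedean absolute value, $|\ep|<1$. An element is \emph{integral} if its absolute value is at most $1$, and its \emph{reduction} is then its value at $\ep=0$. Take independent complex numbers $c'=(c_0,\dots,c_{d-1})$ and put
\[
c_d=-1/\ep,\qquad \sigma'=(\sigma_0,\dots,\sigma_{d-1}).
\]
The tuple $c$ is independent in $\KK$.

For $1\le m<n$ we use the notation
\[
k=n-m,\qquad \eta=\ep^{1/k},\qquad u=(1+\ep s)/\eta^m,
\]
and consider the polynomials
\begin{equation}\label{Glue}
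P=(1+\ep s)^kF(s)+(-\ep s)^{m+1}H(u),\qquad \deg F\le m,\quad\deg H<k .
\end{equation}
The coefficients of $P$, both in $s$ and in $u$, are polynomials in $\eta$ and the coefficients of $F$ and $H$. At $\eta=0$ the two expressions for $P$ become
\begin{equation}\label{Limits}
F(s)\qquad\text{and}\qquad(-1)^mfu^k+H(u),
\end{equation}
where $f$ is the coefficient of $s^m$ in $F$. In particular, the linear map sending $(F,H)$ to the coefficients of $1,\dots,s^m$ and of $1,\dots,u^{k-1}$ in $P$ reduces to the identity. So every $P\in\KK[s]$ of degree at most $n$ has a unique form \eqref{Glue}, and $P$ has integral coefficients in both variables if and only if $F$ and $H$ are integral.

\begin{defn}
A \emph{model of the first kind} is a triple $(m,F_0,\gamma)$, where $1\le m<n$, $F_0\in\Sol_m(c',\sigma')$ has leading coefficient $f$, and
\begin{equation}\label{Gamma}
\sigma_d2^{k-1}\gamma^k=(-1)^mf .
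\end{equation}
We say that $P$ has this model if it is integral in $s$ and in $u$, with reductions $F_0(s)$ and $\sigma_dT_k(1+\gamma u)$.

\emph{Models of the second kind} are defined only if $\sigma_0=\dots=\sigma_{d-1}$. Such a model is a polynomial $F_0\in\CC[v]$ of degree $n$ with
\[
F_0(0)=\sigma_0,\qquad F_0(1)=\sigma_d,\qquad F_0^2-1=v^d(v-1)N_0Q_0^2,
\]
where $\deg N_0=d-1$ and $v(v-1)N_0Q_0$ has only simple roots. We say that $P$ has this model if it is integral in $v=-\ep s$, with reduction $F_0(v)$.
\end{defn}

\begin{prop}\label{HasModel}
Every $P\in\Sol_n(c,\sigma)$ has exactly one model.
\end{prop}

\begin{proof}
Recall that the maximum of the absolute value of a polynomial on the unit disc of $\KK$ is the largest absolute value of its coefficients, and is multiplicative. If this maximum is $1$, the roots of the reduction are the reductions of the integral roots, with multiplicities.

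Let $|P(b)|\le1$, write $P=\sum p_j(s-b)^j$, and choose $\rho$ with $|\rho|=\min_{j\ge1}|p_j|^{-1/j}$. Then $\mathcal B=\{|s-b|\le|\rho|\}$ is the largest disc about $b$ on which $|P|\le1$. In the coordinate $(s-b)/\rho$, the polynomial $P$ reduces to a complex polynomial $P_{\mathcal B}$ of degree $n_{\mathcal B}\ge1$. Distinct discs of this kind are disjoint, and together they contain all roots of $P$ and of $P^2-1$. Reducing \eqref{Pell}, we get
\[
P_{\mathcal B}^2-1=R_{\mathcal B}Q_{\mathcal B}^2,
\]
where the roots of $R_{\mathcal B}$ and $Q_{\mathcal B}$ come from the roots of $R$ and $Q$ in $\mathcal B$. Write $\deg R_{\mathcal B}=2d_{\mathcal B}$. The left side has at most $n_{\mathcal B}+d_{\mathcal B}$ distinct roots. Using Lemma \ref{Roots}, we obtain
\[
d_{\mathcal B}\ge1,\qquad\sum d_{\mathcal B}=d,\qquad\sum n_{\mathcal B}=n .
\]
So there are at most $d$ discs, and two of the $d+1$ points $c_i$ lie in the same disc $\mathcal B_0$. The points $c_0,\dots,c_{d-1}$ are at distance $1$ from each other and at distance $|\ep|^{-1}$ from $c_d$. Hence $\mathcal B_0$ contains the unit disc. Put $m=n_{\mathcal B_0}$.

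Suppose first that $\mathcal B_0$ is the unit disc, and let $F_0(s)$ be the reduction of $P$. Then $F_0^2-1$ vanishes at $d$ independent points, so $d_{\mathcal B_0}\ge d-1$ by Lemma \ref{Roots}. As $c_d\notin\mathcal B_0$, there is exactly one other disc $\mathcal B_1$. It contains $c_d$, and $d_{\mathcal B_0}=d-1$, $d_{\mathcal B_1}=1$. In particular $F_0\in\Sol_m(c',\sigma')$.

The polynomial $P$ has $m$ roots in $\mathcal B_0$ and $k$ roots in $\mathcal B_1$. Let $r$ be the radius of $\mathcal B_1$. Computing the maximum of $|P|$ on each disc from the linear factors, we find
\[
|p|\,|\ep|^{-k}=1=|p|\,|\ep|^{-m}r^k .
\]
Thus $\mathcal B_1=\{|u|\le1\}$. By the case $d=1$, the reduction in $u$ is $\sigma_dT_k(1+\gamma u)$ for some $\gamma$. Now \eqref{Limits} gives \eqref{Gamma}, so $P$ has a model of the first kind.

Suppose next that $\mathcal B_0$ has radius greater than $1$, and centre its coordinate at $0$. Then $c_0,\dots,c_{d-1}$ all reduce to $0$. Hence $\sigma_0=\dots=\sigma_{d-1}$, and $P_{\mathcal B_0}^2-1$ has at most $m+d_{\mathcal B_0}-(d-1)$ distinct roots. It has at least $m+1$. So $d_{\mathcal B_0}=d$ and $m=n$, and the remaining roots of $RQ$ have distinct nonzero reductions. This applies to $c_d$, so $v=s/c_d$ is a coordinate on $\mathcal B_0$. Thus $P$ has a model of the second kind.

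Finally, the reduction of $P$ in $s$ is constant for the second kind and has degree $m$ for the first. So $P$ determines the kind, the number $m$ and the reductions. It determines $\gamma$ as well, since $T_k'(1)\neq0$.
\end{proof}

\begin{prop}\label{Lift}
Every model belongs to exactly one $P\in\Sol_n(c,\sigma)$.
\end{prop}

\begin{proof}
Consider a model of the first kind. By Corollary \ref{Squarefree}, $F_0^2-1$ has $m-d+1$ double roots, different from $c_0,\dots,c_{d-1}$. The polynomial $T_k(1+\gamma u)^2-1$ has $k-1$ double roots, different from $0$. All other roots are simple. Introduce an unknown $z_j$ near each of these $n-d$ double roots. With $P$ as in \eqref{Glue}, impose
\begin{equation}\label{System}
P(c_i)=\sigma_i,\qquad P(z_j)=\pm1,\qquad P'(z_j)=0 .
\end{equation}
The signs are those of the model. The equations at $c_d$ and at the last $k-1$ points are written in the variable $u$, and the others in $s$.

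This is a square polynomial system for $(F,H,z)$ with parameter $\eta$, and the model solves it at $\eta=0$. Let $(\dot F,\dot H,\dot z)$ be in the kernel of its Jacobian there. By \eqref{Limits}, $\dot F$ vanishes at $d+(m-d+1)=m+1$ distinct points, so $\dot F=0$. Then $\dot H$ vanishes at $k$ distinct points, so $\dot H=0$. Finally $\dot z=0$, since the second derivatives at the double roots are nonzero.

By the implicit function theorem, there is a unique solution tending to the model, and it is analytic in $\eta$. The coefficient of $s^n$ in $P$ is $\ep^k(f+O(\eta))\neq0$. The polynomial $P^2-1$ has $n-d$ distinct multiple roots different from the $c_i$. Hence $P\in\Sol_n(c,\sigma)$.

Conversely, let $P\in\Sol_n(c,\sigma)$ have this model. The $2n$ roots of $P^2-1$ reduce to the roots listed above, with multiplicities. So the $n-d$ roots of $Q$ reduce bijectively to the double roots. Thus $P$ gives a solution of \eqref{System} tending to the model, which proves uniqueness.

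For a model of the second kind, the polynomials of degree at most $n$ with the prescribed values at $c_0,\dots,c_{d-1}$ are
\[
P=\sigma_0+H(v)\prod_{i<d}(v+\ep c_i),\qquad\deg H\le n-d,
\]
and $P$ is integral in $v$ if and only if $H$ is. Impose the remaining equations \eqref{System} in the variable $v$, with $z_j$ near the roots of $Q_0$. In the kernel of the Jacobian at $\ep=0$, the polynomial $\dot H$ vanishes at $1$ and at the $n-d$ roots of $Q_0$. So $\dot H=0$, and then $\dot z=0$. We conclude as before, noting that the $d$ roots of $P^2-1$ which reduce to $v=0$ are $c_0,\dots,c_{d-1}$.
\end{proof}

\begin{lemma}\label{Trees}
Let $\sigma_0=\dots=\sigma_{d-1}$. Models of the second kind correspond bijectively to tuples of positive integers $(l_1,\dots,l_d)$ with sum $n$ and $(-1)^{l_1}=\sigma_0\sigma_d$.
\end{lemma}

\begin{proof}
We use the classification of Shabat polynomials \cite[Chapter 2]{LZ}. Polynomials $F$ of degree $n$ with critical values in $\{\pm1\}$, up to affine changes of the variable, correspond bijectively to plane trees with $n$ edges whose vertices carry alternating signs. The tree is $F^{-1}([-1,1])$. Its vertices are the roots of $F^2-1$, with valency equal to multiplicity. Isomorphisms of the signed plane trees are induced by affine maps.

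A model has $(d-1)+(n-d)=n-1$ critical points over $\pm1$, counted with multiplicity, so it is such a polynomial. Its tree consists of $d$ paths issuing from the vertex $0$, and one of them ends at the marked leaf $1$. Conversely, a tree of this shape with marked centre and leaf gives exactly one polynomial with these vertices at $0$ and $1$ and with value $\sigma_0$ at $0$. The marked tree is determined by the lengths $l_1,\dots,l_d$ of the paths, read counterclockwise from the marked one. The value at $1$ is $(-1)^{l_1}\sigma_0$.
\end{proof}

\subsection{Proof of Theorem \ref{Count}}
By Propositions \ref{HasModel} and \ref{Lift}, the size of $\Sol_n(c,\sigma)$ is the number of models. Equation \eqref{Gamma} has $n-m$ solutions, so there are $\sum_{m<n}(n-m)\,\#\Sol_m(c',\sigma')$ models of the first kind.

If $\sigma\ne\pm I$, renumber the points so that $\sigma_0\ne\sigma_1$. Then there are no models of the second kind. If $\sigma=\pm I$, they are counted by Lemma \ref{Trees} with $l_1$ even. By induction on $d$, it suffices to check that
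\[
\Phi_d^-=\frac t{(1-t)^2}\Phi_{d-1}^-,\qquad
\Phi_d^+=\frac t{(1-t)^2}\Phi_{d-1}^++\frac{t^2}{1-t^2}\Big(\frac t{1-t}\Big)^{d-1}.
\]
The first identity is clear. After division by $\Phi_d^-$, the second becomes
\[
1-(1-t)^d=1-(1-t)^{d-1}+t(1-t)^{d-1}.
\]

For generic complex $c$, the roots of $DN$ are the simple roots of $P^2-1$, so $P$ determines $N$. By Lemma \ref{Unique}, $N$ determines $P$ and $\sigma$ up to a common sign. So $\Sol_n(c,\sigma)$ is in bijection with the $(n,\sigma)$-periodic polynomials, and the $2^d$ pairs $\pm\sigma$ give disjoint sets of them. Formula \eqref{Total} follows from
\[
\Phi_d^++(2^d-1)\Phi_d^-=\frac{t^d\big(2^d-(1-t)^d\big)}{(1+t)(1-t)^{2d-1}}=\sum_{j=0}^{d-1}\frac{2^jt^d}{(1-t)^{d+j}} .
\]
This proves (ii).

For (i), view \eqref{Pell} as $2n+1$ equations for the $2n+1$ unknown coefficients of $P$, $Q$ and $N$. A tangent vector to the solution set, with $c$ fixed, satisfies
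\[
2P\dot P=DQ\,(\dot NQ+2N\dot Q).
\]
The polynomial $DQ$ is coprime to $P$ and has degree $n+1$, so $\dot P=0$. Thus $P$ is locally constant on the solution set. It determines $(N,Q)$ up to finitely many choices, so all solutions are isolated. An isolated zero of a square holomorphic system persists under small perturbations, and the values $P(c_i)=\pm1$ are preserved by continuity. Hence any finite set of distinct $(n,\sigma)$-periodic polynomials gives as many for a nearby generic $c$. Now (i) follows from (ii). \qed

\begin{cor}
For a generic ellipsoid in the Euclidean space $\R^d$, the generalized Cayley condition of order $n$ has exactly \eqref{Total} complex solutions.
\end{cor}

\begin{proof}
That condition \cite{DR1,RR} is \eqref{Rank} for $c=(0,1/b_1,\dots,1/b_d)$, where the $b_i$ are the squared semi-axes. Equation \eqref{Pell} is invariant under translations of $s$, and a generic translate of a generic tuple of this form satisfies Theorem \ref{Count}(ii). Nondegeneracy gives $N(0)\ne0$, so all caustic parameters are finite.
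\end{proof}

\section{Real Trajectories and Examples}\label{Real}

The number \eqref{Total} is asymptotic to $2^{d-1}n^{2d-2}/(2d-2)!$. We now show that only $O(n^{d-1})$ of these solutions come from real trajectories in a collared or transverse table. For the other $d-2$ kinds of tables we prove no bound beyond Theorem \ref{Count}(i).

\subsection{Caustics in collared and transverse tables}
If $R=DN$ has $2d$ simple real roots, then $\{R\le0\}$ consists of $d$ intervals. We call them \emph{bands} and number them $E_1,\dots,E_d$ from right to left. We say that $N$ is \emph{admissible} if, in addition, its roots can be numbered so that $E_j$ has endpoints $c_j$ and $s_{j-1}$ for every $j\ge3$. The endpoints of $E_1$ and $E_2$ are then $c_0,c_1,c_2,s_1$ in some order. The following is an analogue of a lemma of Audin \cite{Au}.

\begin{prop}\label{Admissible}
A nondegenerate $N$ belongs to a real trajectory
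\begin{enumerate}[(i)]
\item in a transverse table if and only if it is admissible;
\item in a collared table if and only if it is admissible and $s_1<c_1$.
\end{enumerate}
\end{prop}

\begin{proof}
One of the $e_i$ has a sign different from all the others. It is $e_*=e_1$ in case (i) and $e_*=e_0$ in case (ii). Given a real trajectory, choose $z$ in the plane of $x_0,x_1$ with $e_*q(z,z)>0$. By regularity, we may assume that all $z^i\ne0$ and that $q_s(z,z)\ne0$ at the roots of $N$.

The function $-e_*q_s(z,z)$ has one negative residue, at $c_1$ or $c_0$ respectively, and the sum of its residues is negative. Its sign changes give zeros
\[
\mu_d<c_d<\mu_{d-1}<\dots<\mu_2<c_2<\mu_1,
\]
with $\mu_1>c_0$ in case (i) and $\mu_1<c_1$ in case (ii). The form $q_{\mu_j}$ has a real null vector in the plane, so $R(\mu_j)=-D(\mu_j)^2\det G_0(\mu_j)\ge0$. The inequality is strict by the choice of $z$. Each interval $(\mu_{j+1},\mu_j)$ contains an odd number of roots of $D$, and therefore a root $s_j$ of $N$. These are all the roots of $N$, and the stated conditions follow.

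Conversely, choose one root of $U$ between $E_{j+1}$ and $E_j$ for each $2\le j\le d-1$. Choose the last root to the right of $E_1$ in case (i), and between $E_2$ and $E_1$ in case (ii). The sequence $U(c_i)/D'(c_i)$ then changes sign exactly where $e_i$ does. So Proposition \ref{Exist}(ii) applies to $U$ or $-U$.
\end{proof}

We recall the classical behaviour of $P$ for admissible $N$, with $p>0$. Differentiating \eqref{Pell} shows that $P'=Qr$ with $r=ns^{d-1}+\cdots$. We have $|P|\le1$ on the bands and $|P|\ge1$ elsewhere on $\R$. Each of the $d-1$ gaps contains a critical point with $|P|>1$, and these are all the roots of $r$. On a band write $P+iQ\sqrt{|R|}=e^{i\theta}$. Then $|\theta'|=|r|/\sqrt{|R|}>0$. So $P$ runs monotonically between $\pm1$ a number $n_j\ge1$ of times on $E_j$. Both $r$ and the upper boundary value of $y/i$ have sign $(-1)^{j-1}$ inside $E_j$. The residue of $r/y$ at infinity therefore gives $\sum n_j=n$. We call $(n_1,\dots,n_d)$ the \emph{signature}.

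\begin{theorem}\label{RealCount}
Let $n\ge d$. The number of nondegenerate sets of caustics of real trajectories which are $(n,\sigma)$-closed for some $\sigma$ is at most
\[
2^{d-1}\binom{n-1}{d-1}\ \text{ in a collared table},\qquad
3\cdot2^{d-2}\binom{n-1}{d-1}\ \text{ in a transverse table}.
\]
Both bounds are attained for all $n$ and $d$.
\end{theorem}

After the substitution $s\mapsto c_0-s$, the first upper bound amounts to the Euclidean uniqueness theorem of \cite[Section 5]{DR3}, and we follow its idea of comparing two extremal polynomials. The existence of periodic trajectories in Euclidean ellipsoids of given shape is studied in \cite{CRR}.

\begin{proof}
The \emph{class} of an admissible $N$ records, for each $j\ge3$, which end of $E_j$ is $c_j$. It also records which of
\[
s_1<c_2,\qquad c_2<s_1<c_0,\qquad c_0<s_1
\]
holds. There are $3\cdot2^{d-2}$ classes, of which $2^{d-1}$ can occur in a collared table, and there are $\binom{n-1}{d-1}$ signatures. For the upper bounds it suffices to show that the class and signature determine $P$.

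Let $P$ and $\tilde P$ have positive leading coefficients and the same class and signature. They take equal values at corresponding ends of bands, and each takes equal values at the two ends of a gap. So they agree at every $c_i$. This includes $c_1$ when $c_2<s_1<c_0$, since $c_1$ is then an end of the first gap. Hence $P-\tilde P=DK$ with $\deg K<n-d$. Suppose $K\ne0$.

The bands $E_j$ and $\tilde E_j$ share their left or their right end, so one contains the other, say $E_j\subset\tilde E_j$. We claim that $K$ has at least $n_j-1$ zeros in $E_j$, with multiplicity. We use the fact that a nonzero polynomial whose signs alternate weakly at $l$ points has at least $l-1$ zeros in their convex hull. Note that $P(P-\tilde P)\ge0$ at the points of $E_j$ where $P=\pm1$, and that $D$ has no zeros inside $E_j$.

If an end of $E_j$ is a root of $N$, then $K$ alternates weakly at this end and the $n_j-1$ interior extrema of $P$, which proves the claim. Otherwise both ends are roots of $D$, and $E_j=\tilde E_j$. We may assume $n_j\ge2$. Let $\xi$ and $\tilde\xi$ be the leftmost interior extrema of $P$ and $\tilde P$; by symmetry assume $\tilde\xi\le\xi$. If $\tilde\xi<\xi$, then $K$ alternates weakly at $\tilde\xi$ and the interior extrema of $P$. If $\tilde\xi=\xi$, then $\xi$ is a multiple zero of $K$, and $K/(s-\xi)$ alternates weakly at the interior extrema of $P$. The claim follows in both cases. Summing over $j$ gives $n-d$ zeros of $K$, a contradiction.

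For sharpness we show, by induction on $d$, that some real independent decreasing tuple $c$ realizes every class with every signature of sum at most $n$. The middle classes will be realized with $s_1<c_1$. The induction starts from the Chebyshev polynomials for $d=1$.

Let $F_0$ be a solution already constructed for $c'$, and let $k\ge1$. Equation \eqref{Gamma} has real solutions $(\sigma_d,\gamma)$ with $\gamma$ of either sign. For such a model the system \eqref{System} is real, so its solution is real for small $\ep>0$. The old bands and their double roots move only slightly. A new band appears on the far left, with ends at $u=0$ and near $u=-2/\gamma$, and with $k-1$ double roots inside. So $n_d=k$, and $c_d$ can be either end of $E_d$.

For $d=2$ this produces $s_1<c_2$ and $c_2<s_1<c_1$. To obtain $s_1>c_0$, use a model of the second kind. Take $T_n$ in a real affine variable $v$ such that $v=1$ is an end of its interval of oscillation and $v=0$ is the $n_2$-th interior extremum from that end. The other end has $v<0$. For small $\ep>0$ the bands are therefore $[c_0,s_1]$ and $[c_2,c_1]$, with signature $(n-n_2,n_2)$. The same construction works in every smaller degree.

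Only finitely many models are used at each step, so one small $\ep$ serves for all of them, and it can be chosen to keep $c$ independent. Finally, a translation of $s$ makes the table collared or transverse. Proposition \ref{Admissible} and Theorem \ref{CayleyThm} then provide the real closed trajectories.
\end{proof}

\subsection{Examples}

\begin{example}[The two-dimensional hyperboloid]
For $d=2$ we get $\kappa_2^+(n)=\lfloor(n^2-1)/4\rfloor$ and $\kappa_2^-(n)=\lfloor n^2/4\rfloor$, with total $n^2-1$. The values $\kappa_2^+(n)=2,3,6,8$ for $n=3,4,5,6$ are the degrees in $\nu$ of the equations computed in \cite[Section 6.3]{GR}.
\end{example}

\begin{example}[The smallest periods]
For $n=d$, the polynomial $P$ interpolates the values $\sigma_i$ at the $c_i$, and $\sigma=\pm I$ is impossible. This gives $2^d-1$ sets of caustics for a generic table. For $n=d+1$ and $\sigma=I$, the generic solutions are $P=1-2D(s)/D(\xi)$, where $\xi$ is one of the $d$ critical points of $D$. This agrees with $\kappa_d^+(d+1)=d$.
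\end{example}

\begin{example}[Dimensions three and four]
For $d=3$ the total \eqref{Total} equals $(n-1)(n-2)(n^2+3n+3)/6$. The first values for $d=3$ and $d=4$ are:
\[
\begin{array}{c|rrrrrr}
n&3&4&5&6&7&8\\\hline
\kappa_3^+(n)&0&3&9&22&43&77\\
\kappa_3^-(n)&1&4&11&24&46&80\\
\text{total}&7&31&86&190&365&637\\\hline
\kappa_4^+(n)&0&0&4&18&56&139\\
\kappa_4^-(n)&0&1&6&22&62&148\\
\text{total}&0&15&94&348&986&2359
\end{array}
\]
For instance, Cayley's condition for $d=3$ and $n=5$ generically has $86$ solutions. Real trajectories realize at most $24$ of them in a collared table, and at most $36$ in a transverse one.
\end{example}

\end{document}
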